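# Counting Stark-Wannier ladders and their stable states at arbitrary hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the stationary states of a condensate in a tilted tight-binding lattice without assuming that the hopping is small. Let $N$ be the ratio of the nonlinearity to the tilt. For every fixed hopping the number of ladders is finite, and as $N\to\infty$ it is asymptotic to a positive constant times $N^{-1/4}e^{2\sqrt{aN}}$, where $a=-\mathrm{Li}_2(-2)$. Their energies have a limiting distribution with positive density. A typical ladder has at least a constant times $\sqrt N$ unstable eigenvalues. The spectrally stable ladders also fill the energy axis, and their number grows at the smaller rate $e^{\pi\sqrt{N/3}}$.

---

A particle in a tilted lattice has, in the single-band approximation, one ladder of equally spaced levels. For interacting atoms the picture is much richer. When the tilt is weak compared with the interaction, Bloch oscillations decay and a densely packed spectrum emerges, as predicted in [1] and observed in [2]. It is therefore natural to ask how many stationary ladders the mean-field equation has, where their energies lie, and how many of them are stable.

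Sacchetti [3] addressed the first question in the anticontinuum limit of zero hopping. He found a cascade of bifurcations at the integer values of $N$. The supports of the states are counted by $\sum_{0<n<N}Q(n)$, where $Q(n)$ is the number of partitions of $n$ into distinct parts, and this sum grows like $N^{-1/4}e^{\pi\sqrt{N/3}}$. In [4] he justified the picture for the Gross-Pitaevskii equation in the semiclassical limit, with a Stark potential cut off at large distance. In both papers the hopping is a small perturbation. The coding of states by symbols, on which such results rest, goes back to [5,6]; see [7] for the untilted lattice. Without tilt, the dependence of stability on the signs of the excited sites is known for weak coupling [8] and for well separated pulses [9]. For the tilted lattice, wave-packet spreading has been studied numerically [10], and localized states have been constructed in the presence of disorder [11]. We know of no count of all the ladders, or of the stable ones, at finite hopping.

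In this paper we obtain both counts for every value of the hopping. The tilt itself makes the lattice effectively weakly coupled outside a finite core. Inside the core no perturbation theory is available, and we control it by continuing the energy into the complex plane.

We start from the tight-binding equation of [3],
$$\mu c_\ell=-\beta(c_{\ell+1}+c_{\ell-1}+2c_\ell)+\nu c_\ell^3+f\ell c_\ell,\qquad \sum_{\ell\in\mathbb Z}c_\ell^2=1 .$$
We take $\beta,\nu,f>0$; the other signs reduce to this case by reflection and by $c_\ell\to(-1)^\ell c_\ell$. Restricting to real states loses nothing. Indeed, for a complex square-summable state the Wronskian of the real and imaginary parts is constant, hence zero, so the state is real up to a phase. With
$$b=\beta/f,\qquad N=\nu/f,\qquad E=(\mu+2\beta)/f,\qquad u_n=\sqrt N\,c_{-n},$$
the problem becomes
$$u_n^3-(n+E)u_n=b(u_{n+1}+u_{n-1}),\qquad \sum_nu_n^2=N. \tag{1}$$
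A *ladder* is a solution together with its translates and their negatives. A translation changes $E$ by an integer, so each ladder has exactly two representatives $\pm u$ with $E\in[0,1)$. For an interval $I\subset[0,1)$, let $F(N,I)$ be the number of ladders with $E\in I$, and let $F(N)=F(N,[0,1))$. Put
$$a=\int_0^\infty\log(1+2e^{-x})\,dx=-\mathrm{Li}_2(-2)=1.4367\ldots,\qquad A(N)=\frac{e^{2\sqrt{aN}}}{2\sqrt{3\pi}\,(aN)^{1/4}} .$$

**Theorem 1.** *Fix $b>0$. Then $F(N)$ is finite for every $N>0$. There is a function $\rho_b$ on $[0,1)$, given by (10) below and bounded between two positive constants, such that for every interval $I$*
$$\lim_{N\to\infty}\frac{F(N,I)}{A(N)}=\frac{\log3}{2}\int_I3^{-E}\rho_b(E)\,dE. \tag{2}$$
*In particular $F(N)\sim\kappa(b)A(N)$ with $0<\kappa(b)<\infty$. As $b\to0$,*
$$\kappa(b)=1-2\log 3\,(b/2)^{2/3}+o(b^{2/3}).$$

The growth rate exceeds that of [3] because $F$ distinguishes sign patterns as well as supports. The rate of [3] reappears when we ask for stability.

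In rescaled time $t'$ the dynamics is $i\dot\phi=H\phi+|\phi|^2\phi$, with $(H\phi)_n=-b(\phi_{n+1}+\phi_{n-1})-n\phi_n$. Linearizing $\phi=e^{-iEt'}(u+p+iq)$ gives the eigenvalue problem
$$\lambda p=L_-q,\qquad \lambda q=-L_+p,\qquad L_-=H-E+u^2,\qquad L_+=H-E+3u^2. \tag{3}$$
The operator in (3) is a bounded perturbation of a skew-adjoint operator with compact resolvent, so its spectrum is discrete. A ladder is *spectrally stable* if this spectrum lies on the imaginary axis. Let $F_{\rm st}(N,I)$ count the spectrally stable ladders with $E\in I$.

**Theorem 2.** *Fix $b>0$.*

*(i) For every $\varepsilon>0$, all but $o(F(N))$ of the ladders have at least $\big(\frac{\log 3}{2\sqrt a}-\varepsilon\big)\sqrt N$ positive eigenvalues, counted with algebraic multiplicity.*

*(ii) For every interval $I\subset[0,1)$ of positive length there is $C$ such that, for all large $N$,*
$$e^{\pi\sqrt{N/3}-CN^{1/4}\log^2N}\le F_{\rm st}(N,I)\le N^Ce^{\pi\sqrt{N/3}}.$$

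Below, $C$ and $c$ denote positive constants independent of $N$ and of the state. They may depend on $b$ and on auxiliary quantities that have been fixed.

We first reduce (1) to a finite system, allowing complex $u$ and $E$. Fix an integer $R\ge200(1+b)$ and set
$$M=6R,\qquad \Delta=\{|E-iR|\le2R\},\qquad x_n=n+E,\qquad w_n=2\max(|n|,M)^{1/2}.$$
The *core* is the set $|n|\le M$, and $\mathcal P$ is the polydisc of core vectors $v$ with $|v_n|\le w_0$. We have $w_{n\pm1}\le\frac32w_n$, and outside the core $|n|/2\le|x_n|\le3|n|/2$ for $E\in\Delta$.

By Rouché's theorem, for $|\tau|\le1/10$ the equation $\zeta^3-\zeta=\tau$ has three holomorphic roots $\zeta_s(\tau)$, $s\in\{0,\pm1\}$, with
$$|\zeta_s-s|\le2|\tau|,\qquad |3\zeta_s^2-1|\ge\tfrac12,\qquad |\zeta_s'|\le2 .$$
If $|u_n|\le w_n$ for all $n$, then $\tau_n:=b(u_{n+1}+u_{n-1})x_n^{-3/2}$ satisfies $|\tau_n|\le17b/|n|<1/10$ outside the core. There the equation in (1) says that
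$$u_n=x_n^{1/2}\zeta_{\sigma_n}(\tau_n) \tag{4}$$
for a unique symbol $\sigma_n\in\{0,\pm1\}$. We use the principal root for $n>M$. For $\sigma_n=0$ the choice of root is irrelevant, because $\zeta_0$ is odd.

Let $\mathcal S$ be the compact space of sequences $\sigma=(\sigma_n)_{n>M}$, with the product topology and the uniform product measure $\mathbb P$. We always put $\sigma_n=0$ for $n<-M$. We call $\sigma$ *finite* if its support $S$ is finite, and then write
$$W=\sum_{n\in S}n,\qquad B=\sum_{n>M}\sigma_n\sigma_{n+1}.$$

**Lemma 1.** *For $(\sigma,v,E)\in\mathcal S\times\mathcal P\times\Delta$ there is a unique extension $u$ of $v$ with $|u_n|\le w_n$ that satisfies (4) outside the core. Each $u_n$ is continuous in $(\sigma,v,E)$, holomorphic in $(v,E)$, and real for real $(v,E)$. For finite $\sigma$, the function $\mathcal N=\sum_nu_n^2$ is holomorphic and, uniformly,*
$$\mathcal N=W+|S|E+2bB+O\big(\log(2+|S|)\big). \tag{5}$$
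*Every real solution of (1) with $E\in[0,1]$ is obtained in this way from exactly one finite $\sigma$.*

*Proof.* The right side of (4) has modulus less than $w_n$. Its value at $n$, divided by $w_n$, has Lipschitz constant at most $12b/|n|<1/10$ with respect to $\max_\pm|u_{n\pm1}|/w_{n\pm1}$. The contraction principle gives existence, uniqueness, holomorphy and reality. If two codes agree up to site $k$, iterating this estimate shows that the two values of $u_n/w_n$ differ by at most $2\cdot10^{n-k}$ for $M<n\le k$. This gives continuity in $\sigma$.

At a site outside the core with $\sigma_n=0$, the same iteration gives
$$|u_n|\le12b\,|n|^{-1}w_n\,10^{1-d_n}, \tag{6}$$
where $d_n$ is the distance from $n$ to the union of $S$ and the core. These sites and the core therefore contribute $O(1+\sum_{k\in S}k^{-1})=O(\log(2+|S|))$ to $\mathcal N$. For $k>M$ we have $u_k=\sigma_kx_k^{1/2}+O(k^{-1/2})$. Hence, for $n\in S$ with $n>M+1$,
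$$u_n^2=x_n+b\,\frac{u_{n+1}+u_{n-1}}{u_n}=x_n+b\,\sigma_n(\sigma_{n+1}+\sigma_{n-1})+O(1/n).$$
Summation gives (5).

Now let $u$ be a real solution of (1) with $E\in[0,1]$. At a site where $|u_n|/w_n$ is maximal we have $|u_{n\pm1}|\le\frac32|u_n|$, so $u_n^2\le|n|+1+3b<w_n^2$. Thus $|u_n|\le w_n$ everywhere and (4) applies. For $n<-M$ the roots with $\sigma_n\ne0$ are not real. For $n>M$, only finitely many symbols can be nonzero because $u\in\ell^2$. ∎

The equations left to solve are those in the core:
$$G_n(v;\sigma,E):=v_n^3-x_nv_n-b(u_{n+1}+u_{n-1})=0,\qquad |n|\le M. \tag{7}$$

**Lemma 2.** *System (7) has $D=3^{2M+1}$ solutions in $\mathcal P$, counted with multiplicity. For real $E$ at least one is real. For each $\sigma\in\mathcal S$, multiple solutions occur for only finitely many $E\in[0,1]$. Each finite $\sigma$ carries finitely many solutions of (1) with $E\in[0,1]$, and at most $C$ of them if $N\ge1$.*

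*Proof.* On $\mathcal P$ the terms of $G_n$ other than $v_n^3$ are bounded by $(\frac32M+3b)w_0\le0.4\,w_0^3$. By the multidimensional Rouché theorem, $G$ has as many zeros as $(v_n^3)_{|n|\le M}$, namely $D$. They all lie in $\frac34\mathcal P$. Consequently the product over these zeros of any holomorphic function of $(v,E)$ is holomorphic in $E$ (see [12] for both facts). For real $E$ the nonreal zeros come in conjugate pairs, and $D$ is odd.

Consider $E=iR$, where $|x_n|\ge R$ at *every* site. For a solution, put $\theta=\sup_n|u_n|/|x_n|^{1/2}<\infty$. The equation gives $\theta^3\le(1+3b/R)\theta$, so $\theta\le2$ and $|\tau_n|\le6b/|x_n|<1/10$ for all $n$. Thus (4) holds on the whole lattice, with symbols extending $\sigma$.

In particular $|3u_n^2-x_n|\ge R/2>3b$. A null vector of $\partial_vG$ would extend, by differentiating the extension of Lemma 1, to a solution of
$$(3u_n^2-x_n)h_n=b(h_{n+1}+h_{n-1}),\qquad \sup_n|h_n|/w_n<\infty .$$
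Taking the supremum shows that $h=0$. So the product of $\det\partial_vG$ over the zeros does not vanish at $iR$, and it has finitely many zeros in $[0,1]$.

Now let $\sigma$ be finite, still with $E=iR$, and let $S'\supset S$ be the support of the extended code. For $n\in S'$ we have $|u_n^2-x_n|=b|u_{n+1}+u_{n-1}|/|u_n|\le8b$. For $n\notin S'$, iteration as in (6) gives
$$|u_n|^2\le144\,b^2R^{-1}\,100^{1-\operatorname{dist}(n,S')}.$$
These terms sum to at most $3b|S'|$, and $u=0$ if $S'$ is empty. Therefore $\operatorname{Im}\mathcal N\ge(R-11b)|S'|\ge|S'|$, and in all cases
$$|\mathcal N-N|\ge\tfrac12\min(1,N)\,(1+|S|)\qquad\text{at }E=iR .$$

Suppose that $\sigma$ carries a solution of (1) with $E\in[0,1]$. Then (5) gives $|N-W|\le C(1+|S|)$, and hence $|\mathcal N-N|\le C(1+|S|)$ on $\mathcal P\times\Delta$. Let $\Phi(E)$ be the product of $\mathcal N-N$ over the $D$ zeros of $G$. We have shown that
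$$\sup_\Delta|\Phi|\le\big(C/\min(1,N)\big)^D\,|\Phi(iR)|,\qquad \Phi(iR)\neq0.$$
Jensen's formula bounds the number of zeros of $\Phi$ in $|E-iR|\le\frac32R$, a disc containing $[0,1]$. Each of them accounts for at most $D$ solutions. ∎

Since $W\ge|S|^2/2$, every code that carries a solution satisfies
$$|S|\le C(1+\sqrt N),\qquad |W-N|\le C(1+\sqrt N). \tag{8}$$
There are finitely many such codes, so $F(N)<\infty$.

To count the codes we use a partition estimate. Its unrestricted form is known [13]. We include a proof, by the conditioning method of Fristedt [14], because we need restrictions on the parts.

**Lemma 3.** *Let $y\in\{1,2\}$, $a_y=\int_0^\infty\log(1+ye^{-x})\,dx$ and $t=(a_y/N)^{1/2}$. Let $\Gamma$ be a set of positive integers containing all those in $(N^{1/3},\frac14\sqrt N\log^2N]$. For integers $k=N+O(N^{2/3})$, the coefficient of $z^k$ in $\prod_{n\in\Gamma}(1+yz^n)$ is asymptotic, as $N\to\infty$, to*
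$$\Big(\frac{t^3}{4\pi a_y}\Big)^{1/2}e^{tk}\prod_{n\in\Gamma}(1+ye^{-tn}).$$

*Proof.* Let $X=\sum_{n\in\Gamma}n\xi_n$, where the $\xi_n$ are independent Bernoulli variables with means $ye^{-tn}/(1+ye^{-tn})$. The coefficient equals $e^{tk}\prod_\Gamma(1+ye^{-tn})\Pr(X=k)$. Comparison with integrals shows that $X$ has mean $N+O(N^{2/3})$ and variance asymptotic to $2a_yt^{-3}$. Lyapunov's central limit theorem applies. For $|\vartheta|\le\pi$ the characteristic function of $X$ is bounded in modulus by
$$\exp\Big(-c\sum_{1/(2t)<n\le1/t}(1-\cos n\vartheta)\Big)\le\exp\big(-c'\min(\vartheta^2t^{-3},t^{-1})\big).$$
Fourier inversion and dominated convergence then give $\Pr(X=k)\sim(t^3/4\pi a_y)^{1/2}$. ∎

We use Lemma 3 together with the Euler-Maclaurin formula
$$\prod_{n\ge1}(1+ye^{-tn})\sim(1+y)^{-1/2}e^{a_y/t},\qquad a_2=a,\qquad a_1=\pi^2/12.$$
Take $y=2$. Let $U\subset\mathcal S$ be a cylinder, obtained by fixing the symbols in $(M,k]$. Apply the lemma with $\Gamma=(k,\infty)$ and sum the coefficients. Since $3^{-k}=3^{-M}\mathbb P(U)$, we obtain
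$$\#\{\sigma\in U\text{ finite}:\ W\le N-s/t\}\sim3^{-M}\,\mathbb P(U)\,e^{-s}A(N), \tag{9}$$
locally uniformly in $s\in\mathbb R$.

Two consecutive elements $k<k'$ of $S$ form a *bond*. We call the bond *frustrated* if $\sigma_k\sigma_{k'}\ne(-1)^{k'-k-1}$, and write $\mathrm{fr}(\sigma)$ for the number of frustrated bonds. For $\eta>0$, we call $\sigma$ *typical* if
$$\big|t|S|-\log3\big|\le\eta,\qquad t|B|\le\eta,\qquad \big|t\,\mathrm{fr}(\sigma)-\tfrac12\log3\big|\le\eta .$$

Give each finite code a probability proportional to $e^{-tW}$. The symbols are then independent and symmetric, and, given $S$, the bonds are frustrated independently with probability $\frac12$. The variables $|S|$, $B$ and $\mathrm{fr}$ have means $t^{-1}\log3+O(1)$, $0$ and $\frac12t^{-1}\log3+O(1)$, and variances $O(1/t)$. By Chebyshev's inequality, the atypical codes have probability $O_\eta(t)$. The number of atypical codes satisfying (8) is thus $O_\eta(te^{2\sqrt{aN}})=o(A(N))$. By Lemma 2 they carry only $o(A(N))$ solutions.

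*Proof of Theorem 1.* Let $r(\sigma,E)$ be the number of distinct real solutions of (7), and define
$$\rho_b(E)=3^{-M}\int_{\mathcal S}r(\sigma,E)\,d\mathbb P(\sigma). \tag{10}$$
By Lemma 2, $3^{-M}\le\rho_b\le3^{M+1}$.

Let $\Omega\subset\mathcal S\times[0,1]$ be the set on which (7) has a multiple real solution. It is compact, and it has measure zero by Lemma 2 and Fubini's theorem. Off $\Omega$, the function $r$ is locally constant by the implicit function theorem. Given $\delta>0$, we can therefore partition $\mathcal S\times I$ into finitely many boxes $U\times I'$, with $U$ a cylinder and $I'$ an interval, of two kinds:

- *good* boxes, whose closures avoid $\Omega$ and on which $r$ is constant;
- the remaining boxes, of total measure less than $\delta$.

Consider a good box, and let $E_1<E_2$ be the endpoints of $I'$. For $\sigma\in U$, the real solutions of (7) form $r$ analytic branches over $[E_1,E_2]$. By compactness, $dv/dE$ is bounded uniformly on the box. Apply Cauchy's estimate to the holomorphic remainder in (5). For typical $\sigma$, small $\eta$ and large $N$, we find along each branch
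$$\frac{d\mathcal N}{dE}=|S|+O(\log N)>0,\qquad \mathcal N=W+\frac{E\log3+O(\eta)}{t}.$$
So a branch contains at most one point with $\mathcal N=N$. It contains one exactly when $t(N-W)$ lies between $E_1\log3$ and $E_2\log3$, up to errors $O(\eta)$ at the endpoints. By (9), the box contains
$$3^{-M}\,\mathbb P(U)\,r\,\big(3^{-E_1}-3^{-E_2}+O(\eta)+o(1)\big)A(N)$$
solutions. For any other box, the same window for $W$ and Lemma 2 give the upper bound $C\,\mathbb P(U)(|I'|+\eta+o(1))A(N)$.

We sum over the boxes and let $N\to\infty$, then $\eta\to0$, then $\delta\to0$. Division by $2$, for the pair $\pm u$, gives (2).

It remains to expand $\kappa$. For small $b$ keep $R=400$ fixed. If $b\le E\le\frac12$, the contraction of Lemma 1 applies at all sites $n\ne0$. Then $\rho_b(E)$ is the mean, over the symbols $(\sigma_n)_{n\ge1}$, of the number of real roots of the scalar equation
$$v^3-Ev-h(v)=0,\qquad h=b(u_1+u_{-1})=b\sigma_1\sqrt{1+E}+O(b^2).$$
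The $v$-derivatives of $h$ are $O(b^2)$. The left side has two critical values,
$$-b\sigma_1\sqrt{1+E}\pm2(E/3)^{3/2}+O(b^2).$$
If $\sigma_1=0$ there are three roots. If $\sigma_1\ne0$, which has probability $\frac23$, there is one root below a threshold $E=3(b/2)^{2/3}(1+o(1))$ and there are three above it.

If $\frac12\le E\le1-b$, we eliminate all sites but $n=-1$. The resulting scalar equation is strictly monotone, and the three choices of $\sigma_0$ give $\rho_b=3$. The remaining values of $E$ contribute $O(b)$ to (2). Hence
$$\kappa=1-\tfrac{\log3}{2}\cdot2\cdot\tfrac23\cdot3(b/2)^{2/3}+o(b^{2/3}).\qquad∎$$

We now turn to the dynamics near these states. From here on $u$ is real and $E\in[0,1)$. A *hole* is a site $n>M$ with $\sigma_n=0$. Superscripts denote blocks of an operator. By (4), $u_n^2\le0.04\,x_n$ at holes and $u_n^2\ge0.64\,x_n$ on $S$. Therefore
$$L_\pm^{YY}\le-\tfrac45\min Y\quad\text{for every set }Y\text{ of holes},\qquad L_+\ge1\ \text{ on }\ell^2\big(S\cup(-\infty,-M)\big). \tag{11}$$

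We shall eliminate holes from $L_-$ by taking a Schur complement $J$. This is a Jacobi operator on the remaining sites. For consecutive remaining sites $k<k'$, Cramer's rule and (11) show that $J_{kk'}$ is $(-b)^{k'-k}$ times a positive number. If $Ju=0$, then for finitely supported $\varphi$
$$\langle J(u\varphi),u\varphi\rangle=\sum_{k<k'\ \rm consecutive}(-J_{kk'}u_ku_{k'})\,|\varphi_k-\varphi_{k'}|^2 . \tag{12}$$
The coefficient of a bond of $S$ is negative exactly when that bond is frustrated.

The next lemma adapts the instability criterion of Grillakis and Jones [15]. Their comparison of Morse indices cannot be used directly, since both $L_+$ and $L_-$ have infinitely many negative eigenvalues.

**Lemma 4.** *Problem (3) has at least $\mathrm{fr}(\sigma)-2M-5$ positive eigenvalues, counted with algebraic multiplicity.*

*Proof.* We may assume $|S|\ge2$. Put $k_0=\min S$ and $k_1=\max S$. Restrict $L_-$ to $[k_0,k_1]$, and change its two extreme diagonal entries so that it annihilates $u$. By (11), (12) and the additivity of inertia, the modified matrix has $k_1-k_0+1-|S|+\mathrm{fr}$ negative eigenvalues. Undoing the modification loses at most two.

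Now restrict $L_\pm$ to $[-T,T]$, with $T$ large. To the negative subspace just found, add the sites of $(M,k_0-2]$ and of $[k_1+2,T]$. We obtain a subspace of dimension at least $T-M-|S|+\mathrm{fr}-4$ on which $L_-\le-2\lambda_0$, where $\lambda_0\in(0,\frac12)$ does not depend on $T$. By (11), $L_+\ge1$ on a subspace of dimension $T-M+|S|$. Hence the symmetric matrix
$$\mathcal M(\lambda)=\begin{pmatrix}L_+&\lambda\\ \lambda&-L_-\end{pmatrix}$$
has at least $(2T+1)+\mathrm{fr}-2M-5$ positive eigenvalues at $\lambda=\lambda_0$.

If $L_+$ is replaced by $L_-$, the eigenvalues of $\mathcal M(\lambda)$ become $\pm(l^2+\lambda^2)^{1/2}$, with $l$ running over the spectrum of $L_-$. So at $\lambda_1=2\|u\|_\infty^2+1$ the matrix $\mathcal M$ has exactly $2T+1$ positive eigenvalues. The dimensions of $\ker\mathcal M(\lambda)$, for $\lambda\in[\lambda_0,\lambda_1]$, therefore add up to at least $\mathrm{fr}-2M-5$. These kernels are eigenspaces of the restricted problem (3).

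Finally, the restricted problem is a direct summand of the operator obtained from (3) by deleting the two links at the ends of $[-T,T]$. This deletion is a uniformly bounded perturbation that tends strongly to zero as $T\to\infty$. Since the resolvent of (3) is compact, the resolvents converge in norm. The Riesz projections converge as well, and the count passes to the limit. ∎

Typical codes have $\mathrm{fr}\ge(\frac12\log3-\eta)\sqrt{N/a}$, so Lemma 4 proves Theorem 2(i).

It also gives the upper bound in (ii). A stable state has at most $2M+5$ frustrated bonds, which leaves at most $N^C$ sign patterns for each support. With $t=(a_1/N)^{1/2}$, the number of supports satisfying (8) is at most
$$e^{t(N+C\sqrt N)}\prod_{n\ge1}(1+e^{-tn})=O\big(e^{\pi\sqrt{N/3}}\big).$$
By Lemma 2, each code carries at most $C$ states.

The lower bound needs more than the absence of frustration, because modes of opposite Krein signature [16] may collide and leave the imaginary axis. We prevent this by filling the sites next to the core and by choosing $E$ nonresonant. Let $\Lambda$ be the union of the spectra of the restrictions of $H$ to all intervals of $\mathbb Z$, finite or infinite.

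**Lemma 5.** *The closure of $\Lambda+\Lambda$ has Lebesgue measure zero.*

*Proof.* Let $\varphi$ be a normalized eigenvector on some interval, with eigenvalue $z$. Wherever $|n+z|\ge4b$ we have $|\varphi_n|\le\frac12\max_\pm|\varphi_{n\pm1}|$. Hence $|\varphi_n|\le C2^{-|n+z|}$. Cutting $\varphi$ off to $|n+z|\le j$ shows that $z$ is within $C2^{-j}$ of an eigenvalue for an interval of at most $2j+1$ sites. Translating an interval shifts its eigenvalues by an integer, so modulo $1$ there are at most $(2j+1)^2$ such eigenvalues. Thus $\Lambda+\Lambda$ is covered modulo $1$ by $(2j+1)^4$ closed intervals of length $C2^{-j}$, for every large $j$. ∎

We may therefore fix $[E_1,E_2]\subset I$, with $E_1<E_2$, and $\delta>0$ such that
$$\operatorname{dist}(2E,\Lambda+\Lambda)>8\delta\qquad\text{for }E\in[E_1,E_2]. \tag{13}$$
Set $K=\lfloor N^{1/4}\log^2N\rfloor$ and $m=\sqrt N\log^2N$. Note that $m/K^2\to0$.

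**Lemma 6.** *For large $N$, a solution of (1) is spectrally stable if $E\in[E_1,E_2]$, $(M,K]\subset S\subset(M,m]$, $u_n>0$ for all $n\le K$, and no bond is frustrated.*

*Proof.* Suppose that (3) has an eigenvector $(p,q)$ with $\operatorname{Re}\lambda\ne0$. The numbers $\langle L_-q,q\rangle=\lambda\langle p,q\rangle$ and $\langle L_+p,p\rangle=-\lambda\overline{\langle p,q\rangle}$ are real. This forces
$$\operatorname{Im}\langle p,q\rangle=0,\qquad \langle L_+p,p\rangle+\langle L_-q,q\rangle=0. \tag{14}$$
Let $Y\subset(K,\infty)$ be the set of all holes, and let $O=\mathbb Z\setminus Y$. By (11), $\|(L_\pm^{YY})^{-1}\|\le2/K$.

*Case $|\lambda|\le K/4$.* Let $J_\pm$ be the Schur complements of $L_\pm$ on $O$. They satisfy
$$\langle L_\pm\xi,\xi\rangle=\langle J_\pm\xi_O,\xi_O\rangle+\big\langle(L_\pm^{YY})^{-1}(L_\pm\xi)_Y,(L_\pm\xi)_Y\big\rangle. \tag{15}$$
All coefficients in (12) are positive, so $J_-\ge0$. By (15), the form of $J_\pm$ is the maximum of the form of $L_\pm$ over $\xi_Y$. Therefore $J_+\ge J_-+2u^2\ge2u^2$.

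Let $\Pi$ be the norm of $p$ on $O\cap[K-1,\infty)$, a set on which $u_n^2\ge K/2$. Put $\alpha=\|p_Y\|$ and $\gamma=|\lambda|\,\|q_Y\|/K$. The equation $L_+p=-\lambda q$, restricted to $Y$, gives
$$\alpha\le2\gamma+C\Pi/K.$$
On the sites of $O$ adjacent to $Y$, the same equation bounds the norm of $\lambda q$ by $C(m\Pi+\alpha)$. The equation $L_-q=\lambda p$, restricted to $Y$, then gives
$$\gamma\le\alpha/8+C(m\Pi+\alpha)/K^2 .$$
Hence $\alpha+\gamma\le C(K^{-1}+mK^{-2})\Pi=o(1)\,\Pi$. From (14) and (15),
$$0\ge2\|up_O\|^2-2K\gamma^2-\tfrac18K\alpha^2\ge\|up_O\|^2+\big(\tfrac12-o(1)\big)K\Pi^2 .$$
Since $u$ does not vanish on $O$, we get $p_O=0$, and then $\alpha=0$. So $p=0$ and $\lambda q=0$, a contradiction.

*Case $|\lambda|>K/4$.* Normalize $\|p\|^2+\|q\|^2=1$. By (6) there is $\ell_0\ge M$, independent of $N$, such that $u_n^2\le\delta$ on $Z=Y\cup(-\infty,-\ell_0)$ for large $N$. On the complement $X$ of $Z$, the diagonal entries of $L_-$ are $O(1)$ and those of $L_+$ are $O(m)$. Thus (3) gives
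$$|\lambda|\,\|p_X\|\le C,\qquad |\lambda|\,\|q_X\|\le Cm\|p_X\|+2b,$$
and so $\|p_X\|+\|q_X\|=o(1)$.

By (14), the vectors $g_\pm=p\pm iq$ both have norm $1$. They satisfy
$$(H-E\mp i\lambda)g_\pm=-2u^2g_\pm-u^2g_\mp .$$
Their restrictions to $Z$ have norm $1-o(1)$, and
$$\|(H^{ZZ}-E\mp i\lambda)(g_\pm)_Z\|\le3\delta+o(1).$$
The operator $H^{ZZ}$ is self-adjoint with spectrum in $\Lambda$. So both $E+i\lambda$ and $E-i\lambda$ lie within $4\delta$ of $\Lambda$. Adding them contradicts (13). ∎

*Proof of the lower bound in Theorem 2(ii).* Let $k=\lfloor N-\sum_{M<n\le K}n-m/2\rfloor$, so that $k=N-O(\sqrt N\log^4N)$. By Lemma 3 with $y=1$, the number of sets $S_0\subset(K,m/4]$ with sum $k$ is at least
$$cN^{-3/4}\,2^{-K}e^{tk+a_1/t}\ge e^{\pi\sqrt{N/3}-CK}.$$

For each such set take $S=(M,K]\cup S_0\cup\{j\}$, where $j\in(m/3,m)$ is to be chosen. Put $\sigma_{M+1}=1$, and fix the other signs so that no bond is frustrated. The numbers $|S|$ and $B$ are $O(\sqrt N)$ and do not depend on $j$. With $E_*=(E_1+E_2)/2$, we can therefore choose $j=m/2+O(\sqrt N)$ so that
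$$W+2bB+|S|E_*=N+O(1).$$

Consider the map $(G,\mathcal N-N)$ on the box $[0,w_0]^{2M+1}\times[E_1,E_2]$. There $u_{M+1}>0$. Also $u_n\ge0$ for $n<-M$, because on those sites the iteration (4) preserves nonnegativity. Hence $G_n\le0$ on the face $v_n=0$, while $G_n>0$ on the face $v_n=w_0$. By (5),
$$\mathcal N-N=|S|(E-E_*)+O(\log N).$$
Since $|S|\ge K-M$, this is negative at $E_1$ and positive at $E_2$. The Poincaré-Miranda theorem now gives a solution of (1) in the box.

This solution is nonnegative for $n\le K$. A zero at such a site would force both neighbours to vanish, and then $u=0$. So $u_n>0$ for $n\le K$, and Lemma 6 shows that the solution is spectrally stable. Different sets $S_0$ give different ladders. ∎

In conclusion, the proliferation of Stark-Wannier ladders found in [3] takes place at every hopping strength. The hopping changes the leading asymptotics only through the factor $\kappa(b)$, and the energies fill each period of the ladder according to the law (2). The partitions into distinct parts of [3] give the growth rate of the spectrally stable ladders. These form a fraction $\exp[-(2\sqrt a-\pi/\sqrt3+o(1))\sqrt N]$ of the total, and yet they occur in every energy interval once $N$ is large. The results concern the lattice equation with $\beta/f$ fixed, and linearized stability. Nonlinear stability, and the limit $f\to0$ at fixed $\beta$ and $\nu$, are not covered.

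**References**

[1] A. Buchleitner and A. R. Kolovsky, Phys. Rev. Lett. **91**, 253002 (2003).

[2] F. Meinert et al., Phys. Rev. Lett. **112**, 193003 (2014).

[3] A. Sacchetti, *Bifurcation trees of Stark-Wannier ladders for accelerated BECs in an optical lattice*, arXiv:1612.09101.

[4] A. Sacchetti, *Nonlinear Stark-Wannier equation*, SIAM J. Math. Anal. **50**, 5783 (2018).

[5] S. Aubry and G. Abramovici, Physica D **43**, 199 (1990).

[6] R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).

[7] G. L. Alfimov, V. A. Brazhnyi and V. V. Konotop, Physica D **194**, 127 (2004).

[8] D. E. Pelinovsky, P. G. Kevrekidis and D. J. Frantzeskakis, Physica D **212**, 1 (2005).

[9] R. Parker, P. G. Kevrekidis and B. Sandstede, arXiv:1910.11864.

[10] D. O. Krimer, R. Khomeriki and S. Flach, arXiv:0904.2867.

[11] S. Hu and Y. Sun, arXiv:2603.09243.

[12] L. A. Aizenberg and A. P. Yuzhakov, *Integral Representations and Residues in Multidimensional Complex Analysis* (AMS, 1983).

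[13] V. Kotesovec, formula in entry A032302 of the On-Line Encyclopedia of Integer Sequences (2016).

[14] B. Fristedt, Trans. Amer. Math. Soc. **337**, 703 (1993).

[15] M. Grillakis, Comm. Pure Appl. Math. **41**, 747 (1988); C. K. R. T. Jones, Ergodic Theory Dynam. Systems **8\***, 119 (1988).

[16] T. Kapitula, P. G. Kevrekidis and B. Sandstede, Physica D **195**, 263 (2004).
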